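\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Cok}{\operatorname{Cok}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\im}{\operatorname{Im}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\renewcommand{\mod}{\mathsf{mod}\,}
\newcommand{\proj}{\mathsf{proj}\,}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\Fac}{\mathsf{Fac}\,}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
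\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{Two complements in $\tau$-tilting theory by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Adachi, Iyama and Reiten
that an almost complete support $\tau$-tilting pair has exactly two
completions, including the description of their torsion classes.
The main step is to show, by one inequality between dimensions and
Nakayama's lemma, that a $\tau$-rigid pair is determined by its
$g$-vector. The completions are then read off from two explicit matrices.
The proof works over any field, and uses no tilting theory, no
triangulated categories and no algebraic geometry.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $k$ is an arbitrary field and $\Lambda$ is a finite
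dimensional $k$-algebra. We write $\mod\Lambda$ for the category of finite
dimensional left modules, $\proj\Lambda$ for its subcategory of projective
modules, and $\tau$ for the Auslander--Reiten translation.
For a module $M$, the subcategories $\add M$ and $\Fac M$ consist of the
direct summands and of the factor modules of the powers $M^r$, while
$M^\perp$ and ${}^\perp M$ are defined by the vanishing of
$\Hom_\Lambda(M,-)$ and of $\Hom_\Lambda(-,M)$. The number of isomorphism
classes of indecomposable direct summands of $M$ is $|M|$, and
$n:=|\Lambda|$.

A summand of a classical tilting module cannot always be exchanged for
another one. Adachi, Iyama and Reiten \cite{AIR} found that this defect
disappears in the following larger class.

\begin{definition}
A \emph{pair} is an object $(M,P)$ of $\mod\Lambda\times\proj\Lambda$.
\begin{itemize}
\item[(a)] It is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0$ and
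$\Hom_\Lambda(P,M)=0$.
\item[(b)] A $\tau$-rigid pair is \emph{support $\tau$-tilting} if
$|M|+|P|=n$, and \emph{almost complete support $\tau$-tilting} if
$|M|+|P|=n-1$.
\end{itemize}
\end{definition}

Direct sums, direct summands and isomorphisms of pairs are taken
componentwise, and a pair is \emph{basic} if both components are.
Our purpose is to give a simpler proof of their main theorem
\cite[Theorems 0.4 and 2.18]{AIR}.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
A basic almost complete support $\tau$-tilting pair $(U,Q)$ has, up to
isomorphism, exactly two completions to a basic support $\tau$-tilting
pair. Their module parts $T$ and $T'$ can be named so that
\[\Fac T={}^\perp(\tau U)\cap Q^\perp\quad\text{and}\quad\Fac T'=\Fac U.\]
\end{theorem}

Several proofs are known. The one in \cite{AIR} rests on results of
Auslander and Smal\o\ about $\operatorname{Ext}$-projective modules, and
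on classical tilting theory over factor algebras of $\Lambda$; see
\cite{Jo} for a self-contained account. Jasso \cite{Ja} deduced the
theorem from his reduction technique. Before \cite{AIR}, Derksen and Fei
\cite[Section 5]{DF} had shown that an almost complete rigid presentation
has two complements. They work over an algebraically closed field of
characteristic zero, and use the homotopy category and the geometry of
presentation spaces. The shortest proof known to us is the one by silting
theory which is recommended in the survey \cite{AIR2}. It combines
Aihara's completion \cite[Proposition 2.16]{Ai} with Kimura's analysis of
minimal approximation triangles \cite[Section 2]{Ki}. It depends on the
results of Aihara and Iyama \cite{AI} about the partial order on silting
objects, resolutions by them and the bases of the Grothendieck group which
they provide. The conclusion is then transferred to modules by
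\cite[Theorem 3.2]{AIR}. An extriangulated version is
\cite[Theorem 4.26]{GNP}.

In our proof all of this theory is replaced by the following statement.

\begin{theorem}[Theorem \ref{unique}]\label{intro unique}
Two $\tau$-rigid pairs with the same $g$-vector are isomorphic.
\end{theorem}

This is \cite[Theorem 5.5]{AIR}, where it comes after the main theory and
is proved by the geometric method of Dehy and Keller \cite{DK}; see also
\cite{DF,DIJ}. The point of this paper is that it follows in a few lines
from the definitions, so that it can come first. The inequality
\eqref{key} shows that the two modules generate each other, and then
Nakayama's lemma shows that they share a direct summand unless both are
zero. It follows that the $g$-vectors of the summands of $(U,Q)$ span a
hyperplane, with at most one complement on each side. Two explicit
matrices provide a complement on each side, together with its torsion
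class. Nothing is quoted except the textbook facts listed in
section \ref{facts}. In particular we need no $\operatorname{Ext}$ groups,
no Auslander--Reiten formula and no minimal approximations.

The ingredients have the following origins. Rigid presentations come from
\cite{DF}, and Lemma \ref{dictionary} is standard
(cf.\ \cite[Proposition 2.4]{AIR}). Formula \eqref{euler} goes back to
Auslander and Reiten \cite{AR}. That the $g$-vector of a $\tau$-rigid pair
$(M,P)$ determines $\Fac M$ is known from the study of stability
conditions \cite{Y,BST,As}, and \eqref{key} is a direct form of this fact.
Our use of Nakayama's lemma is in the spirit of the minimal covers of
Auslander and Smal\o\ \cite{AS}. The two matrices are the mapping cones
which define the Bongartz and co-Bongartz completions \cite{B,DF,Ai}, and
the hyperplane is the familiar wall between adjacent cones of $g$-vectors
\cite{DF,DIJ}. What we have not found in the literature is the short proof
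of Theorem \ref{intro unique} obtained by combining the inequality with
Nakayama's lemma, and the resulting elementary route to
Theorem \ref{intro main}.

The proof occupies sections 1 and 2. In section 3 we note that it also
yields the Bongartz completion \cite[Theorem 2.10]{AIR}, and section 4
contains an example.

\section{Preliminaries}

In this section we fix notation and express $\tau$-rigidity in terms of
maps between projective modules.

\subsection{Standard facts}\label{facts}

Let $D=\Hom_k(-,k)$ and $\nu=D\Hom_\Lambda(-,\Lambda)$. We use the
following facts, for which we refer to \cite{ARS}.
\begin{itemize}
\item[(F1)] The Krull--Schmidt theorem holds for modules, and hence for
pairs. In particular the split Grothendieck group $K_0(\proj\Lambda)$ is
free of rank $n$, and $[P]=[Q]$ implies $P\simeq Q$.
\item[(F2)] Any surjection from a projective module onto a module $M$ is
the direct sum of a projective cover of $M$ and a map $R\to0$.
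\item[(F3)] If $d:P_1\to P_0$ is a minimal projective presentation of $M$,
then $\tau M=\Ker\nu d$ by definition. There is an isomorphism
$\Hom_\Lambda(Z,\nu P)\simeq D\Hom_\Lambda(P,Z)$, natural in
$Z\in\mod\Lambda$ and $P\in\proj\Lambda$.
\item[(F4)] If $M$ and $N$ have no common non-zero direct summand, then
all maps $M\to N$ and $N\to M$ belong to the radical of
$\End_\Lambda(M\oplus N)$, which is a nilpotent ideal.
\end{itemize}

\subsection{Presentations and $g$-vectors}

A \emph{presentation} is a morphism $x:X_1\to X_0$ in $\proj\Lambda$.
We put $g(x):=[X_0]-[X_1]\in K_0(\proj\Lambda)$ and
\[\TT(x):=\{Z\in\mod\Lambda\mid
\text{every map $X_1\to Z$ factors through $x$}\}.\]
This class is closed under finite direct sums, and also under factor
modules since $X_1$ is projective. Moreover
$\TT(x\oplus y)=\TT(x)\cap\TT(y)$. We call $x$ \emph{rigid} if
$\Cok x\in\TT(x)$.

We denote pairs by bold letters. For $\bM=(M,P)$, take a minimal
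projective presentation $d:P_1\to P_0$ of $M$ and put
\[x_{\bM}:=(d\ \ 0):P_1\oplus P\to P_0,\qquad g(\bM):=g(x_{\bM}),\qquad
\TT(\bM):={}^\perp(\tau M)\cap P^\perp.\]
The \emph{$g$-vector} $g(\bM)$ is additive in $\bM$. By definition $\bM$
is $\tau$-rigid if and only if $M\in\TT(\bM)$. In that case all pairs in
$\add\bM$ are $\tau$-rigid.

\begin{lemma}\label{dictionary}
\begin{itemize}
\item[(a)] For any pair $\bM$ we have $\TT(x_{\bM})=\TT(\bM)$.
\item[(b)] Any presentation $x$ is isomorphic to $x_{\bM}\oplus1_R$ for
some pair $\bM=(\Cok x,P)$ and some $R\in\proj\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (F3), the space $\Hom_\Lambda(Z,\tau M)$ is dual to the cokernel of
$\Hom_\Lambda(d,Z)$. The cokernel of $\Hom_\Lambda(x_{\bM},Z)$ is the
direct sum of that cokernel and $\Hom_\Lambda(P,Z)$.

(b) Let $d:P_1\to P_0$ be a minimal projective presentation of $\Cok x$.
By (F2) we can write $X_0=P_0\oplus R$ with $\im x=\im d\oplus R$.
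Now apply (F2) to $X_1\to\im x$, noting that $d\oplus1_R$ gives a
projective cover of $\im x$.
\end{proof}

We call $\bM$ in (b) \emph{the pair of $x$}. It satisfies $g(\bM)=g(x)$
and $\TT(\bM)=\TT(x)$, so it is $\tau$-rigid if and only if $x$ is rigid.
The pair of a direct sum is the direct sum of the pairs.

Write $\hom(Y,Z):=\dim_k\Hom_\Lambda(Y,Z)$. For
$\theta=[X_0]-[X_1]\in K_0(\proj\Lambda)$, the integer
\[\langle\theta,Z\rangle:=\hom(X_0,Z)-\hom(X_1,Z)\]
depends only on $\theta$ and $Z$, and is additive on short exact sequences
in $Z$. For a pair $\bM=(M,P)$, the map $\Hom_\Lambda(x_{\bM},Z)$ has
kernel $\Hom_\Lambda(M,Z)$. If $\bM$ is $\tau$-rigid, then this map is
surjective for $Z\in\Fac M$, since $\Fac M\subseteq\TT(x_{\bM})$. Thus a
$\tau$-rigid pair satisfies
\begin{equation}\label{euler}
\langle g(\bM),Z\rangle\le\hom(M,Z)\ \text{ for all $Z$, with equality for
$Z\in\Fac M$.}
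\end{equation}

\section{Completions of $\tau$-rigid pairs}

We first show that $g$-vectors determine $\tau$-rigid pairs
(Theorem \ref{unique}). Next we enlarge a $\tau$-rigid pair in two
opposite directions (Proposition \ref{enlarge}). Together these give the
main result (Theorem \ref{main}).

\subsection{$\tau$-rigid pairs and their $g$-vectors}

\begin{theorem}\label{unique}
If $\tau$-rigid pairs $(M,P)$ and $(N,Q)$ have the same $g$-vector
$\theta$, then they are isomorphic.
\end{theorem}

\begin{proof}
After cancelling common summands, we may assume that $M$ and $N$ have no
common non-zero direct summand. Let $L\subseteq M$ be the sum of the images
of all maps $N\to M$. Then $M/L\in\Fac M$, $L\in\Fac N$ and
$\hom(N,L)=\hom(N,M)$. Using \eqref{euler} for $(M,P)$ in the first step
and for $(N,Q)$ in the third, we get
\begin{equation}\label{key}
\hom(M,M/L)=\langle\theta,M/L\rangle
=\langle\theta,M\rangle-\langle\theta,L\rangle
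\le\hom(N,M)-\hom(N,L)=0.
\end{equation}
Hence $M/L=0$, that is, $M$ is the sum of the images of the maps $N\to M$.
By symmetry $N$ is the sum of the images of the maps $M\to N$. By (F4),
the radical $J$ of $\End_\Lambda(M\oplus N)$ therefore satisfies
$J(M\oplus N)=M\oplus N$. Since $J$ is nilpotent, $M=N=0$. Finally
$[P]=-\theta=[Q]$ gives $P\simeq Q$.
\end{proof}

\begin{corollary}\label{independent}
The non-isomorphic indecomposable direct summands of a $\tau$-rigid pair
$\bM$ have linearly independent $g$-vectors in
$K_0(\proj\Lambda)\otimes\mathbb{Q}$. In particular there are at most $n$
of them.
\end{corollary}

\begin{proof}
After clearing denominators and separating signs, a linear relation takes
the form $g(\bM')=g(\bM'')$, where $\bM',\bM''\in\add\bM$ have no common
non-zero direct summand. By Theorem \ref{unique} these pairs are
isomorphic, so both are zero.
\end{proof}

\subsection{Two enlargements of a $\tau$-rigid pair}

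A module $G$ is a \emph{progenerator} if $\add G=\proj\Lambda$.

\begin{proposition}\label{enlarge}
Let $\bU=(U,Q)$ be a $\tau$-rigid pair and $G$ a progenerator.
\begin{itemize}
\item[(a)] There is a pair $\bB$, with module part $B$, such that
$\bU\oplus\bB$ is $\tau$-rigid,
\[g(\bB)\in[G]+\mathbb{Z}g(\bU)\quad\text{and}\quad
\Fac(U\oplus B)=\TT(\bU\oplus\bB)=\TT(\bU).\]
\item[(b)] There is a pair $\bC$, with module part $C$, such that
$\bU\oplus\bC$ is $\tau$-rigid,
\[g(\bC)\in-[G]+\mathbb{Z}g(\bU)\quad\text{and}\quad
\Fac(U\oplus C)=\Fac U.\]
\end{itemize}
\end{proposition}

\begin{proof}
Write $u:U_1\to U_0$ for the rigid presentation $x_{\bU}$, and $u^r$ for
the direct sum of $r$ copies of $u$. Choose maps $\alpha:U_1^s\to G$ and
$\beta:G\to U_0^t$ whose components $\alpha_i$ and $\beta_j$ form $k$-bases
of $\Hom_\Lambda(U_1,G)$ and $\Hom_\Lambda(G,U_0)$. Let $\bB$ and $\bC$ be
the pairs of the presentations
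\[b=\begin{pmatrix}\alpha\\ u^s\end{pmatrix}:U_1^s\to G\oplus U_0^s
\qquad\text{and}\qquad
c=\begin{pmatrix}\beta&u^t\end{pmatrix}:G\oplus U_1^t\to U_0^t.\]
Then $g(\bB)=[G]+s\,g(\bU)$ and $g(\bC)=-[G]+t\,g(\bU)$.

(a) A map which factors through $u^s$ factors through $b$, so
$\TT(u\oplus b)=\TT(u)$. Thus $u\oplus b$ is rigid provided that
$B\in\TT(u)$, which we now check. Let $(\pi\ \ \pi'):G\oplus U_0^s\to B$
be the cokernel of $b$. We have $\pi\alpha=-\pi'u^s$ and an exact sequence
\[G\xrightarrow{\ \pi\ }B\xrightarrow{\ \rho\ }U^s\longrightarrow0.\]
Take $f:U_1\to B$. Since $U^s\in\TT(u)$ and $U_0$ is projective, there is
$h:U_0\to B$ with $\rho f=\rho hu$. Since $U_1$ is projective, $f-hu$
factors through $\pi$, so it is a linear combination of the maps
$\pi\alpha_i$. These factor through $u$ because $\pi\alpha=-\pi'u^s$.
Hence so does $f$, as required.

It follows that $\Fac(U\oplus B)\subseteq\TT(u)$. Conversely, let
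$Z\in\TT(u)$ and $f:G\to Z$. Then $f\alpha=hu^s$ for some $h:U_0^s\to Z$.
Thus $(f\ \ {-h})\,b=0$, and so $f$ factors through $\pi:G\to B$. Since
$G$ generates $Z$, we get $Z\in\Fac B$.

(b) The module $C=\Cok c$ is a factor module of $U^t$, so
$\Fac(U\oplus C)=\Fac U$. Thus $u\oplus c$ is rigid provided that
$U\in\TT(c)$. Take $(f\ \ f'):G\oplus U_1^t\to U$. We have $f'=hu^t$ for
some $h$, so after subtracting $hc$ we may assume $f'=0$. Let
$p:U_0\to U$ be the cokernel of $u$. Since $G$ is projective,
$f=\sum_j\lambda_jp\beta_j$ with $\lambda_j\in k$. As $pu=0$, we obtain
$(f\ \ 0)=(\lambda_1p\ \cdots\ \lambda_tp)\,c$.
\end{proof}

\subsection{Complements of almost complete pairs}

\begin{theorem}\label{main}
Let $\bU=(U,Q)$ be a basic almost complete support $\tau$-tilting pair.
Up to isomorphism, exactly two basic support $\tau$-tilting pairs $(T,P)$
and $(T',P')$ have $\bU$ as a direct summand. They can be named so that
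\[\Fac T={}^\perp(\tau U)\cap Q^\perp\quad\text{and}\quad\Fac T'=\Fac U,\]
and these two classes are different.
\end{theorem}

\begin{proof}
The pairs to be counted are the $\bU\oplus\bX$ where $\bX$ is a
\emph{complement}, that is, an indecomposable pair outside $\add\bU$ such
that $\bU\oplus\bX$ is $\tau$-rigid. By Corollary \ref{independent}, the
$g$-vectors of the $n-1$ indecomposable summands of $\bU$ span the kernel
of a non-zero linear form $\varphi$ on
$K_0(\proj\Lambda)\otimes\mathbb{Q}$, and $\varphi(g(\bX))\neq0$ for each
complement $\bX$. We call the sign of this number the sign of $\bX$.

(i) \emph{There is at most one complement of each sign.}
If $\bX$ and $\bY$ have the same sign, then
$p\,g(\bX)-q\,g(\bY)\in\Ker\varphi$ for some integers $p,q>0$. Replacing
$p$ and $q$ by multiples to clear denominators, and separating signs, we
get
\[g(\bX^p\oplus\bU')=g(\bY^q\oplus\bU'')\quad\text{with }
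\bU',\bU''\in\add\bU.\]
Both pairs are $\tau$-rigid, so they are isomorphic by
Theorem \ref{unique}. Hence $\bX\simeq\bY$ by (F1).

(ii) \emph{There is a complement of each sign.}
Take $R\in\proj\Lambda$ with $\varphi([R])\neq0$. One of $\Lambda$ and
$\Lambda\oplus R$ is a progenerator $G$ with $\varphi([G])\neq0$, and we
may assume $\varphi([G])>0$. The pairs of Proposition \ref{enlarge} then
satisfy
\[\varphi(g(\bB))>0>\varphi(g(\bC)).\]
So $\bB$ and $\bC$ have indecomposable summands $\bX$ and $\bY$ with
$\varphi(g(\bX))>0>\varphi(g(\bY))$. These lie outside $\add\bU$, and are
therefore complements of opposite signs.

(iii) Put $(T,P):=\bU\oplus\bX$ and $(T',P'):=\bU\oplus\bY$. The bound in
Corollary \ref{independent} gives $\add(T,P)=\add(\bU\oplus\bB)$ and
$\add(T',P')=\add(\bU\oplus\bC)$, so $\Fac T$ and $\Fac T'$ are as stated
by Proposition \ref{enlarge}. If they were equal, then $T\oplus T'$ would
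lie in $\TT(T,P)\cap\TT(T',P')$. Then $\bU\oplus\bX\oplus\bY$ would be
$\tau$-rigid with $n+1$ non-isomorphic indecomposable summands,
contradicting Corollary \ref{independent}.
\end{proof}

\section{Bongartz completion}

A module $M$ is \emph{$\tau$-rigid} if the pair $(M,0)$ is, and
\emph{$\tau$-tilting} if in addition $|M|=n$. The following result of
\cite{AIR} was not needed above, but it comes from the same argument.

\begin{corollary}
Any $\tau$-rigid module $U$ is a direct summand of a $\tau$-tilting module
$T$ with $\Fac T={}^\perp(\tau T)={}^\perp(\tau U)$.
\end{corollary}

\begin{proof}
Among the $\tau$-rigid modules $T$ which have $U$ as a direct summand and
satisfy ${}^\perp(\tau T)={}^\perp(\tau U)$, choose one with $|T|$ maximal.
This is possible by Corollary \ref{independent}. Apply
Proposition \ref{enlarge}(a) to $(T,0)$ and any progenerator $G$. In its
proof $u$ is now a minimal presentation, so
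$\Ker b\subseteq\Ker u^s\subseteq\rad U_1^s$. Hence $b$ vanishes on no
non-zero summand of $U_1^s$, and $\bB=(B,0)$. By maximality $B\in\add T$.
Thus $\Fac T={}^\perp(\tau T)$, and $[G]$ is in the span of the
$g$-vectors of the indecomposable summands of $(T,0)$. The classes of
progenerators span $K_0(\proj\Lambda)$, so $|T|=n$.
\end{proof}

\section{An example}

We finish by carrying out the construction in a small case.

\begin{example}
Let $\Lambda$ be the path algebra of the quiver $1\to2$. Its indecomposable
modules are the simple modules $S(1)$ and $S(2)=P(2)$ and the projective
cover $P(1)$ of $S(1)$. For $\bU=(S(1),0)$, the presentation $u$ is the
inclusion $P(2)\to P(1)$, and we can take
$\varphi([P(1)])=\varphi([P(2)])=1$ and $G=\Lambda$. Then $s=t=2$, and
\[\bB\simeq(S(1)\oplus P(1)^2,\,0),\qquad\bC\simeq(S(1),\,P(2)^2).\]
The positive complement is $(P(1),0)$ and the negative one is $(0,P(2))$.
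The corresponding torsion classes are
$\add(P(1)\oplus S(1))={}^\perp(\tau S(1))$ and $\add S(1)=\Fac S(1)$.
\end{example}

\end{document}
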